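# Lifetime and breakdown of Floquet freezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies find that a clean, interacting Ising chain keeps its magnetisation under a strong periodic field. This has been interpreted as a conservation law that holds forever once the amplitude $h$ exceeds a threshold. We analyse the same chain rigorously, at fixed frequency and for arbitrary size. For couplings with Diophantine exponent $\tau$, the magnetisation of every initial state is frozen for a time $\exp(c\,h^{\beta}\ln h)$, where $\beta=2/(\tau+1)$. Chains of up to $c\,h^\beta$ spins are frozen forever. In the thermodynamic limit, however, no open set of couplings has a threshold above which all states stay frozen. At a dense set of resonances, domain walls move ballistically and carry an almost fully polarised state into one of the opposite polarisation. For uneven pulses, the amplitudes at which this happens become dense as $h\to\infty$. The same mechanism shows that the lifetime bound is optimal for every $\tau>3$, including its logarithm.

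## I. Introduction

A periodic drive removes energy conservation, so an interacting system without disorder is expected to heat to infinite temperature [1]. Strong driving appears to offer an exception. It freezes the magnetisation of integrable chains [2], and Haldar, Moessner and Das [3] found the same effect in a non-integrable Ising chain of up to 14 spins. Above a threshold amplitude, the magnetisation survived to infinite time and labelled the Floquet eigenstates. They left open whether the threshold survives in the thermodynamic limit, and whether the dips seen above it proliferate.

Later work explained prominent dips as isolated first-order resonances and noted signs of higher-order ones [4]. Simulations of the infinite chain showed no decay over the accessible times and revealed two further conserved quantities [5]. Permanent freezing has since been conjectured for a class of models containing this chain [6]. On the other hand, a flow-equation study of a related model finds eventual thermalisation [7]. None of these conclusions about long times is a theorem.

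Rigorous results come from the theory of prethermalisation [8–11]. The closest is that of De Roeck and Verreet [10], for a weak periodic perturbation of $q$ commuting charges. Their lifetime is a stretched exponential in the inverse perturbation, with any exponent below $1/(q+\tau+1)$. For three charges and a perturbation of order $1/h$, this exponent is less than $1/7$. Such results bound the lifetime from below only. Examples of breakdown have been constructed for quasi-periodic drives by tailoring the perturbation [12].

Here we bound the lifetime from both sides, in the chain of Ref. [3] itself. For almost all couplings we obtain every exponent below $1/2$. We also prove the infinite-time freezing seen in small systems. We then show that resonances of arbitrarily high order reverse the magnetisation density in the thermodynamic limit. They rule out a robust threshold, and they saturate the lifetime bound.

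The reversal is carried by domain walls. Their conservation and confinement in driven Ising chains were studied in Refs. [10,13]. Konar and Zakrzewski [14] found ballistic motion at integer resonances within a two-wall approximation, and Chang and Zhao [15] studied high-order resonances of a wall in a static tilted chain. We need the *fractional* resonances, which are absent from the two-wall approximation, and we control them in the full many-body dynamics.

Section II defines the model. Section III states the results and describes their origin, and Sec. IV discusses what remains open. The proofs are in the Supplemental Material.

## II. Model

### A. Driving protocol

We consider a ring of $L\ge10$ spins with Hamiltonian

$$
H(t)=-J\sum_i\sigma^x_i\sigma^x_{i+1}+\kappa\sum_i\sigma^x_i\sigma^x_{i+2}-b(t)\sum_i\sigma^x_i-g\sum_i\sigma^z_i. \tag{1}
$$

The field $b(t)$ has period $T=2\pi/\omega$. It equals $b_+=h_0+h$ for the first fraction $r\in(0,1)$ of the period, and $b_-=h_0-h$ for the rest. The pulses are *even* if $r=1/2$. We write $U(t)$ for the propagator, measure energies in a fixed unit, and take $h$ large at fixed $\omega$.

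In the notation of Ref. [3], $(h,h_0,g)=(h_D^x,h_0^x,h^z)$. That work uses both even pulses and pulses with $1/r$ equal to the golden ratio. It also adds a local defect to remove translation symmetry, which we omit.

### B. Charges and resonances

For $g=0$ the dynamics conserves three integer charges,

$$
N_1=\sum_i\frac{1-\sigma_i^x}{2},\quad
N_2=\sum_i\frac{1-\sigma_i^x\sigma_{i+1}^x}{4},\quad
N_3=\sum_i\frac{1-\sigma_i^x\sigma_{i+2}^x}{4}.
$$

The magnetisation is $m^x=1-2N_1/L$, and $2N_2$ is the number of domain walls. A process that changes the charges by $k\in\mathbb Z^3$ acquires a phase $2\pi k\cdot\nu$ per period, where

$$
\nu=\frac1\omega\big(2h_0+2(2r-1)h,\;4J,\;-4\kappa\big).
$$

Let $|k|=\max_\mu|k_\mu|$, and let $\|x\|_{\mathbb Z}$ be the distance from $x$ to the nearest integer. We write $\nu\in\mathrm{DC}(\gamma,\tau)$ if

$$
\|k\cdot\nu\|_{\mathbb Z}\ge\gamma|k|^{-\tau}\qquad\text{for all }k\ne0. \tag{2}
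$$

For each $\tau>3$, almost every $\nu$ satisfies this Diophantine condition with some $\gamma>0$.

We also use the total fields $B_\pm=b_\pm\sqrt{1+g^2/b_\pm^2}$. The vector $\tilde\nu$ is $\nu$ with its first component replaced by $2[rB_++(1-r)B_-]/\omega$. In general $\tilde\nu-\nu=O(h^{-1})$, and for even pulses $\tilde\nu-\nu=O(h^{-2})$.

### C. Infinite time limit

The remnant magnetisation of a state is the average of $\langle m^x(nT)\rangle$ over all $n\ge0$, that is, its diagonal ensemble average. Permanent freezing requires it to be close to the initial value.

We say that the drive *reverses the magnetisation by time $t$* if there is an $nT\le t$ such that every sufficiently large ring has an initial state with

$$
\langle m^x(0)\rangle\ge1-h^{-1/2},\qquad \langle m^x(nT)\rangle\le-1+h^{-1/2}. \tag{3}
$$

The time $nT$ does not depend on $L$.

Reversal implies a complete loss of memory at infinite time. The states at times $0$ and $nT$ have the same remnant magnetisation. For one of these two almost fully polarised states, it is therefore zero or of the wrong sign.

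## III. Analytical results

### A. Lifetime of the frozen regime

**Theorem 1.** *Let the pulses be even, let $\nu\in\mathrm{DC}(\gamma,\tau)$ with $\tau\ge3$, and put $\beta=2/(\tau+1)$. For all $h\ge h_*$, all $L$, all $t\ge0$ and $\mu=1,2,3$,*

$$
\frac1L\big\|U(t)^\dagger N_\mu U(t)-N_\mu\big\|\le\frac Ch+t\,e^{-c\,h^\beta\ln h}. \tag{4}
$$

*The positive constants $c,C,h_*$ depend only on $\gamma,\tau,\omega$ and an upper bound on the static couplings. The same holds for uneven pulses if $\tilde\nu\in\mathrm{DC}(\gamma,\tau)$.*

This is an operator bound, so it covers every initial state and all three quantities found in Ref. [5]. The frequency is arbitrary, and $h/\omega$ need not be tuned. For even pulses and almost all couplings, the lifetime is at least $\exp(h^{1/2-o(1)})$.

The exponent has a simple origin. Once single spin flips are eliminated, the remaining terms have strength $h^{-2}$. They shift the energy of a process on $R$ sites by at most about $Rh^{-2}$, whereas Eq. (2) detunes it by at least about $R^{-\tau}$. The two scales meet at $R\sim h^\beta$. In one dimension each site of such a process costs a power of $h$, which produces the logarithm.

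### B. Floquet eigenstates and finite-size behaviour

**Theorem 2.** *Under the assumptions of Theorem 1, let $L\le c\,h^\beta$. Then Eq. (4) holds without its second term. There is a basis of Floquet eigenstates in which, for each $j=0,\dots,L$, exactly $\binom Lj$ states have magnetisation within $C/h$ of $1-2j/L$.*

This establishes the staircase of eigenstate magnetisations observed in Ref. [3]. It also gives the finite entropy per spin of the magnetised states, for sizes that grow as a power of the amplitude.

### C. Absence of a robust threshold

**Theorem 3.** *Fix $\omega$.*

*(a) Let the pulses be even. For almost every $(J,\kappa)$ and almost every $g$, there is a dense $G_\delta$ set of fields $h_0$ for which the drive reverses the magnetisation at arbitrarily large amplitudes.*

*(b) Let $r$ be irrational and $h_0$ arbitrary. For almost every $(J,\kappa)$, almost every $g$ and every $s>0$, the amplitudes lying within distance $s$ of a reversing amplitude have asymptotic density one.*

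By (a), no open set of couplings has a threshold above which all states are permanently frozen. Removing countably many values of $h_0$ leaves a dense $G_\delta$ set. The conclusion therefore survives if one excludes every exact resonance $k\cdot\nu\in\mathbb Z$.

Part (b) covers the golden-ratio protocol of Ref. [3] and requires no tuning of the couplings. In the thermodynamic limit, the amplitudes at which the conservation law fails completely do proliferate.

To see the mechanism, consider an isolated wall. Each step flips one spin, so the wall moves on a tilted lattice. Suppose that the renormalised tilt is a rational multiple $a/\ell$ of $\omega$. A jump by $\ell$ sites is then resonant, and the wall acquires a dispersion. We prepare small, widely spaced down domains whose walls move outwards until the domains fill almost the whole chain.

The main difficulty is to show that the amplitude of this jump is not too small. With nearest-neighbour wall hopping alone it cancels exactly for $\ell\ge2$. Virtual pairs of walls spoil the cancellation. We bound the resulting amplitude from below by continuing it to complex $J$, where it can be computed exactly.

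### D. Optimality of the lifetime

**Theorem 4.** *Let the pulses be even, let $\tau>3$, and let $\mathcal O$ be any nonempty bounded open set of couplings $(J,\kappa,h_0,g)$. There are constants $\gamma,C>0$ and amplitudes $h_j\to\infty$ with the following property. For each $j$, some couplings in $\mathcal O$ with $\nu\in\mathrm{DC}(\gamma,\tau)$ reverse the magnetisation by time $\exp(C\,h_j^\beta\ln h_j)$.*

Let $t_*(h)$ be the shortest reversal time among couplings in $\mathcal O$ that satisfy Eq. (2). Along this sequence, Theorems 1 and 4 give

$$
c\,h^{2/(\tau+1)}\ln h\;\le\;\ln t_*(h)\;\le\;C\,h^{2/(\tau+1)}\ln h. \tag{5}
$$

Neither the exponent nor the logarithm in Theorem 1 can be improved.

## IV. Discussion

We have shown that strong driving freezes every state for a stretched-exponential time, and freezes sufficiently short chains forever. It does not give a permanent conservation law that is stable under changes of the parameters. The chain (1) satisfies the stability criterion conjectured in Ref. [6]. That criterion is therefore insufficient, if stability is to hold for all states and all amplitudes above a threshold.

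Reference [3] compared freezing to the Kolmogorov–Arnold–Moser theorem. Equation (5) is closer to Nekhoroshev stability combined with Arnold diffusion, where long confinement ends in a slow drift along a resonance.

Our results have three limitations. First, the reversing states are specially prepared, and reversal is coherent. We do not prove thermalisation, or decay of the exactly polarised state. Second, the reversing parameters are dense, but we do not show that they are typical in measure. Permanent freezing at a randomly chosen parameter point remains undecided. Third, the estimates are asymptotic and the constants are not optimised. They make no quantitative prediction for the amplitudes and commensurate couplings simulated in Ref. [3].

A natural next question is whether resonant nucleation of domains can be controlled in the same way as the motion of existing walls. That would bring the exactly polarised state within reach.

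## References

1. A. Lazarides, A. Das and R. Moessner, Phys. Rev. E **90**, 012110 (2014); L. D'Alessio and M. Rigol, Phys. Rev. X **4**, 041048 (2014).
2. A. Das, Phys. Rev. B **82**, 172402 (2010).
3. A. Haldar, R. Moessner and A. Das, *Onset of Floquet thermalisation*, arXiv:1803.10331.
4. A. Haldar, D. Sen, R. Moessner and A. Das, Phys. Rev. X **11**, 021008 (2021).
5. A. Haldar et al., arXiv:2410.11050.
6. S. Chaudhuri, A. Das, A. Haldar and A. Das, arXiv:2610.12551.
7. R. Mukherjee, H. Guo and D. Chowdhury, arXiv:2412.10498.
8. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
9. D. V. Else, B. Bauer and C. Nayak, Phys. Rev. X **7**, 011026 (2017).
10. W. De Roeck and V. Verreet, arXiv:1911.01998.
11. D. V. Else, W. W. Ho and P. T. Dumitrescu, arXiv:1910.03584; W. W. Ho and W. De Roeck, arXiv:2011.14583; M. Gallone and B. Langella, arXiv:2306.14022.
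12. M. Gallone and B. Langella, arXiv:2510.04137.
13. M. Collura, A. De Luca, D. Rossini and A. Lerose, arXiv:2110.14705.
14. T. K. Konar and J. Zakrzewski, arXiv:2612.05375.
15. J. Chang and H. Zhao, arXiv:2610.26328.
16. H. Araki, Commun. Math. Phys. **14**, 120 (1969); D. E. Parker et al., Phys. Rev. X **9**, 041017 (2019).
17. D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986); D. R. Grempel, S. Fishman and R. E. Prange, Phys. Rev. Lett. **49**, 833 (1982); M. V. Berry, Physica D **10**, 369 (1984).
18. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

## Supplemental Material

Throughout, $|J|,|\kappa|,|h_0|,|g|\le G$ with $G\ge2$, and $h$ is sufficiently large. The constants $c,C>0$ may depend on $\omega,r,G$ and the Diophantine constants in use, but not on $h$ or $L$. Matrix elements refer to the $\sigma^x$ basis.

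### S1. Local terms and their commutators

A *term* $A_{I,F}$ is the product of $\prod_{i\in F}\sigma_i^z$ and a function of the $\sigma_j^x$, $j\in I$. Here $I$ is an arc or the whole ring, and it contains all sites within distance two of $F$. This padding is the strong support of Ref. [9]. We call $|I|$ the *length* of the term.

The charge transfer $k$ of any matrix element of a term is determined by the spins in $I$, and $|k|\le|F|$. The commutator of two overlapping terms is a term with labels $(I\cup I',F\triangle F')$.

Fix an integer $R\ge4^9$. Put $w=R^{1/9}$ and $W(n)=w^{\max(n-9,0)}$. For a translation-invariant sum of time-periodic terms, define

$$
A_n=\frac1L\sum_{|I|=n}\sum_F\sup_t\|A_{I,F}(t)\|,\qquad \|A\|_W=\sum_nW(n)A_n.
$$

We call $A$ *short* if all its lengths are at most $R$. The next estimate uses the fact that arcs grow only at their ends, which also underlies the known logarithmic slowing of operator growth in one dimension [16].

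**Lemma 1.** *If $A,S^{(1)},\dots,S^{(j)}$ are short, then*

$$
\|\mathrm{ad}_{S^{(j)}}\cdots\mathrm{ad}_{S^{(1)}}A\|_W\le j!\,(6R)^j\,\|A\|_W\prod_i\|S^{(i)}\|_W.
$$

*Proof.* Fix an arc $I'$ of any length $n'$. At most $n+n'$ arcs $I$ of length $n\le R$ meet it, where a whole-ring term counts as $L$ equal parts.

If one arc contains the other, then $W(|I\cup I'|)\le W(n)W(n')$. Otherwise $I$ overlaps an end of $I'$ by $d\ge1$ sites, and each $d$ occurs at most twice. In that case $|I\cup I'|\le n+n'-d$, so

$$
W(|I\cup I'|)\le W(n)W(n')\,w^{\max(9-d,0)}.
$$

The sum over positions is at most $(n+n'+4w^8)W(n)W(n')$, and $4w^8\le R$. A commutator with a short $S$ therefore costs a factor $2(n'+2R)\|S\|_W$. Before the $i$-th commutator $n'\le iR$, so this factor is at most $6Ri\|S\|_W$. ∎

### S2. Normal form

We eliminate charge-changing terms by a periodic change of frame, as in Refs. [8–11]. Lemma 1 lets us replace their iteration by one fixed-point equation. Let $\mathcal K$ be either $\{k\ne0\}$ or $\{k:k_2\ne0\}$.

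First we align the spin axes with the total field. During each pulse, apply $\exp(-\frac i2\alpha_\pm\sum_i\sigma_i^y)$ with $\tan\alpha_\pm=g/b_\pm$. Each switch then becomes a rotation by an angle $O(1/h)$. We generate this rotation during an inserted time interval of unit length, so the period becomes $T+2$.

Up to a scalar, the Hamiltonian is now $D+V_1+V_2$. During the pulses

$$
D=2B_\pm N_1+4JN_2-4\kappa N_3,
$$

and $D=0$ in the inserted intervals. The part $V_1=O(g/h)$ consists of single-flip terms of length 5. The part $V_2=O(g^2/h^2)$ has lengths at most 7.

**Lemma 2.** *Let $\tau\ge3$. Let the real vector $\nu^*$ satisfy the inequality (2) for all $k\in\mathcal K$ and all $k$ with $|k|=1$. Suppose that $|\tilde\nu-\nu^*|\le Kh^{-2}$. For $c$ small, $h$ large and any integer $R\in[\frac12ch^\beta,ch^\beta]$, a periodic unitary $Y(t)$ transforms the original dynamics into that of $D+Z+E$, where:*

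*(i) $\|YN_\mu Y^\dagger-N_\mu\|\le CL/h$.*

*(ii) $Z$ is short and has no matrix elements with $k\in\mathcal K$. All lengths in $E$ exceed $R$. Moreover $\|Z\|_W+\|E\|_W\le C_0h^{-2}$, with $C_0$ independent of $K$.*

*(iii) The construction extends holomorphically, with (ii) intact, to complex $g$ and to $h_0,h$ with imaginary parts $O(1/|h|)$. We have $Z,E=O(g^2)$, and $Y=1$ at $g=0$. Every term of $Z$, $E$ and the generators of $Y$ vanishes in $g$ to order at least $\max\{|F|,(|I|-1)/4\}$.*

*Proof.* Put $\mathcal LS=i\dot S+[S,D]$ and $\varphi(x)=(e^x-1)/x$. The change of frame $\psi\mapsto e^S\psi$ sends $D+V$ to

$$
D+e^{\mathrm{ad}_S}V+\varphi(\mathrm{ad}_S)\mathcal LS.
$$

Let $\epsilon_k(t)$ be the change of $D(t)$ under a charge transfer $k$. On the corresponding matrix elements, the periodic solution $S=\mathcal GX$ of $\mathcal LS=-X$ is

$$
S(t)=\frac{i}{1-e^{-2\pi ik\cdot\tilde\nu}}\int_{t-T-2}^{t}e^{-i\int_{t'}^t\epsilon_k}X(t')\,dt'.
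$$

For the $k$ in the hypothesis with $|k|\le R$, the denominator has modulus at least $4\gamma|k|^{-\tau}-CK|k|h^{-2}\ge\gamma|k|^{-\tau}$. The exponential in the integrand has modulus at most $e^{CR/h}\le2$, also for complex parameters. Thus $\mathcal G$ preserves labels, and it increases the norm of a term of length $n\le R$ by at most a factor $Cn^\tau$.

*Removal of single flips.* Take $S_1=\mathcal GV_1=O(1/h)$. The new perturbation is

$$
V'=\sum_{j\ge0}\frac{\mathrm{ad}_{S_1}^j}{j!}\Big(V_2+\frac{[S_1,V_1]}{j+2}\Big).
$$

The bracket has lengths at most 9, where $W=1$, so its norm is $O(h^{-2})$. We also have $y=6R\|S_1\|_W\le1/2$. Lemma 1 and the identity $\sum_j\frac{(i+j)!}{j!}y^j=i!\,(1-y)^{-i-1}$ give, for short $S^{(1)},\dots,S^{(i)}$,

$$
\|\mathrm{ad}_{S^{(i)}}\cdots\mathrm{ad}_{S^{(1)}}V'\|_W\le v_0\,i!\,(12R)^i\prod_l\|S^{(l)}\|_W. \tag{S1}
$$

Here $v_0=Ch^{-2}$ is independent of $K$.

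*Removal of the remaining short terms.* Let $Q$ keep the matrix elements with $k\in\mathcal K$ of terms of length at most $R$. This projection does not increase the norm. On the ball $X=QX$, $\|X\|_W\le2v_0$, consider the equation

$$
X=Q\big[e^{\mathrm{ad}_S}V'-(\varphi(\mathrm{ad}_S)-1)X\big],\qquad S=\mathcal GX. \tag{S2}
$$

On this ball, $x=12R\|S\|_W\le CR^{\tau+1}h^{-2}\le Cc^{\tau+1}$. By Lemma 1 and (S1), the right side has norm at most $v_0(1+2x)/(1-x)$. This is at most $2v_0$ when $x\le1/4$. Varying one factor at a time in each series bounds the Lipschitz constant by $Cc^{\tau+1}$. For small $c$, Eq. (S2) therefore has a unique solution in the ball.

The final perturbation $V''=e^{\mathrm{ad}_S}V'-\varphi(\mathrm{ad}_S)X$ satisfies $QV''=0$ and $\|V''\|_W\le4v_0$. Let $Z$ be its short part and $E$ the rest. This proves (ii).

For real parameters the iteration of (S2) keeps $X$ Hermitian and $S$ anti-Hermitian. Let $Y$ be the product of $e^S$, $e^{S_1}$ and the initial rotation. Since $W(n)\ge4^{n-9}$,

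$$
L^{-1}\|[S,N_\mu]\|\le C\sum_nn^{\tau+1}X_n\le Ch^{-2}.
$$

The other two factors of $Y$ contribute $O(1/h)$, which proves (i).

The iterates of (S2), started at $X=0$, are holomorphic and converge uniformly. The stated orders of vanishing hold for $V_1$ and $V_2$. They are preserved because $|F|$ and $|I|-1$ are subadditive under commutators. Together with $V'=O(g^2)$, this proves (iii). ∎

The construction respects reflections. Short terms are generated only by short terms, so the terms of $Z$ do not depend on $L$ once $L>2R$. For large $R$, (ii) implies

$$
\sum_nnE_n\le e^{-R\ln R/10}. \tag{S3}
$$

**Proof of Theorems 1 and 2.** Take $\mathcal K=\{k\ne0\}$, with $\nu^*=\nu$ for even pulses and $\nu^*=\tilde\nu$ otherwise. Then $D+Z$ commutes with each $N_\mu$, while $\|[E,N_\mu]\|\le L\sum_nnE_n$. Integrate the Heisenberg equation, use (S3), and apply (i) at the initial and final times. This gives Eq. (4).

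If $L\le R$, then $E=0$, so the second term of Eq. (4) is absent. The transformed Floquet operator can then be diagonalised within each sector $N_1=j$, which has dimension $\binom Lj$. By (i), the magnetisations of these eigenstates are within $C/h$ of $1-2j/L$. The windows for different $j$ are disjoint because $L\ll h$. ∎

### S3. Motion of a single wall

From now on $\mathcal K=\{k_2\ne0\}$, so $Z$ conserves the number of walls. A *base point* is a set of real parameters with $g=0$ whose vector $\nu=\nu^*$ satisfies the hypothesis of Lemma 2, and for which

$$
\nu_1^*\in a/\ell+\mathbb Z,\qquad \gcd(a,\ell)=1,\qquad 2\le\ell<R/4.
$$

We keep $R$ fixed when varying parameters near a base point.

Consider configurations whose walls are more than $R$ sites apart. A term of $Z$ does not flip the end spins of its arc. It therefore acts diagonally if the arc contains no wall, and it can at most displace the wall if the arc contains one. The diagonal energy is a sum of energies $e_\uparrow(t),e_\downarrow(t)=O(h^{-2})$ per spin and a constant per wall.

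Up to a scalar, $D+Z$ thus acts on these configurations as a sum of one-wall Hamiltonians. For a wall at position $x$, with down spins on its left,

$$
H_{\rm w}(t)=\dot\theta(t)\,x+\sum_{|j|\le R}c_j(t)\,\mathsf s^j,\qquad |c_j|\le Ch^{-2}3^{-|j|}.
$$

Here $\mathsf s$ increases $x$ by one. The phase obeys $\theta(0)=0$ and $\dot\theta=2B_\pm+e_\downarrow-e_\uparrow$, with $B_\pm$ omitted in the inserted intervals. The opposite wall is the mirror image of this one.

The renormalised tilt is $\rho=\theta(T+2)/2\pi$. By Lemma 2, $|\rho-\tilde\nu_1|\le Ch^{-2}$ with $C$ independent of $K$.

We now tune to $\rho=\nu_1^*$ by varying $h_0$ if $r=1/2$, and $h$ otherwise. In either case $\nu_1$ is affine in the varied parameter, with nonzero slope. For complex $|g|\le G$ and $|z|\le Kh^{-2}$, the equation $\tilde\nu_1=\nu_1^*+z$ therefore determines this parameter holomorphically. It moves by $O(h^{-2})$ for even pulses and by $O(h^{-1})$ otherwise.

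For $K>C$, Rouché's theorem gives exactly one $z(g)$ with $\rho=\nu_1^*$. This function is holomorphic, real for real $g$, and zero at $g=0$. We call the resulting parameters *tuned*.

The one-wall problem is solved in the same way as a driven tilted lattice [17]. Its propagator is

$$
e^{-i\theta(t)x}\exp\Big(-i\sum_j\mathsf s^j\int_0^tc_je^{ij\theta}\,dt'\Big). \tag{S4}
$$

After $\ell$ periods at tuned parameters, the first factor is 1 and the harmonics with $\ell\nmid j$ cancel. The propagator becomes $e^{-i\Phi}$, with

$$
\Phi=\sum_{j\in\ell\mathbb Z}\Phi_j\mathsf s^j,\qquad |\Phi_j|\le C\ell h^{-2}3^{-|j|}\le3^{-|j|}.
$$

The resonant amplitude $\Gamma(g)=\Phi_\ell$ is holomorphic and bounded by 1 for $|g|\le G$.

### S4. Reversal in the thermodynamic limit

**Lemma 3.** *Suppose that $g$ is real, the parameters are tuned, and $|\Gamma|\ge e^{-R}$. Then the drive reverses the magnetisation by time $n\ell T$, where $n=\lceil(h/|\Gamma|)^6\rceil$. Reversal persists under sufficiently small changes of $h_0$.*

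*Proof.* In momentum space, $\mathsf s=e^{-iq}$ and $x=i\partial_q$. The function $\Phi(q)$ is real, and each of its derivatives is bounded by a constant. Since $\Phi'$ has zero mean, its maximum $v=\Phi'(q_0)$ obeys $v\ge\ell|\Gamma|/2\ge|\Gamma|$.

*One wave packet.* Put $y=\lceil n^{2/3}\rceil$, so that $R\ll y\le vn/h$. Take a normalised packet $\psi$ centred at $x=3y$, whose momentum profile is a fixed smooth bump rescaled to width $n^{-1/2}$ around $q_0$.

On its support $|\Phi'-v|\le Cn^{-1/2}$. For $j\le n$, each derivative of the profile multiplied by $e^{-ij(\Phi-vq)}$ therefore costs at most $C\sqrt n$. After $j$ blocks of $\ell$ periods,

$$
\|(x-3y-jv)^{36}\psi\|\le Cn^{18}.
$$

By (S4), the same bound holds within each block. The part of $\psi$ farther than $y$ from $3y+jv$ thus has norm at most $Cn^{-6}$.

Let $L_0=\lceil vn\rceil+6y$. Restrict $\psi(t)$ to $y\le x\le L_0-y$, normalise it, and call the result $\phi(t)$. The commutator of $H_{\rm w}$ with this restriction involves only positions within $R$ of its ends. Hence the residual $\chi=i\dot\phi-H_{\rm w}\phi$ has norm at most $Cn^{-6}$.

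Since $\phi$ is normalised, $\langle\phi|\chi\rangle$ is real. The operator

$$
\Delta=|\chi\rangle\langle\phi|+|\phi\rangle\langle\chi|-\langle\phi|\chi\rangle\,|\phi\rangle\langle\phi|
$$

is therefore Hermitian and has norm at most $Cn^{-6}$. The state $\phi$ evolves exactly under $H_{\rm w}+\Delta$.

*A finite density of walls.* Regard $\phi$ as a state of $L_0$ spins. Place its mirror image on its left, and tile the ring with such pairs. Leave the fewer than $2L_0$ remaining spins up. All walls in this state are at least $2y$ apart. Up to a phase, the state evolves exactly under $D+Z+\sum\Delta$, with one $\Delta$ per wall. For large $L$, its magnetisation passes from $1-O(1/h)$ to $-1+O(1/h)$ in the time $t=n\ell(T+2)$.

*Comparison with the true dynamics.* We use the following form of the Lieb–Robinson bound [18]. Suppose that $\sum_{I\ni i}e^{|I|}\sup_t\|H_I\|\le\lambda$ for all sites $i$. Then a single-site operator $O$ and an operator $A$ at distance $d$ from it satisfy

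$$
\|[A,O(t)]\|\le C\|A\|\|O\|e^{C\lambda t-cd}.
$$

This applies to $D+Z+E$ with $\lambda=Ch$. By Duhamel's formula, replacing $\sum\Delta$ by $E$ changes each $\langle\sigma_i^x(t)\rangle$ by at most

$$
Cht^2\big(n^{-6}+e^{-R\ln R/10}\big).
$$

This is $o(1/h)$ uniformly in $L$, because $ht^2\le n^3$ and $h^6\le n\le e^{7R}$. Returning to the original frame costs $O(1/h)$, so Eq. (3) holds with a margin.

Finally, the same estimate shows that shifting $h_0$ by $\delta h_0$ changes the final magnetisation by at most $Cht^2|\delta h_0|$, uniformly in $L$. ∎

### S5. The resonant amplitude

At the base point put $p=e^{-2ib_+rT}$ and $\zeta=e^{-2\pi ia/\ell}$. Take a wall far from all others, and number the up spins next to it $1,\dots,\ell$. Flipping a subset $A$ of them transfers a charge $k(A)$. We always have $k_2\ge0$. Equality holds exactly for the initial segments $\{1,\dots,j\}$, and for these also $k_3=0$.

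Let $\lambda_A=e^{-2\pi ik(A)\cdot\nu^*}$. It equals 1 only for the empty set and the full set $\Omega$. Let $\delta$ be the minimum of 1 and the numbers $|1-\lambda_A|$ for all other $A$.

**Lemma 4.** *With $h$ the base amplitude,*

$$
\Gamma(g)=i\ell\,f(1/h;p)\,(g/h)^\ell+O(g^{\ell+1}).
$$

*The function $f(\eta;p)$ is a Laurent polynomial in $p$. It is holomorphic for $|\eta|\le1/(10G)$, where it obeys $|f|\le(4\ell/\delta)^\ell$ for $|p|=1$. The function $f(0;p)$ is meromorphic in $\nu_2$, has only real poles, and satisfies*

$$
\lim_{\mathrm{Im}\,\nu_2\to-\infty}\ell f(0;p)=(-1)^\ell+p^{-\ell}. \tag{S5}
$$

*Proof. Reduction to a triangular matrix.* At fixed large $L$, replace each operator $O(g)$ by $\lim_{g\to0}g^{-N_1}O(g)g^{N_1}$. This operation respects products. It turns the transverse field into $-\Sigma$, where $\Sigma$ is the sum of the operators that flip one spin from up to down.

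By Lemma 2(iii), $Y(0)$ becomes a matrix with unit diagonal that flips spins only in this direction. The remainder $E$ does not contribute to matrix elements with at most $\ell<R/4$ flips. All these matrices are triangular with respect to inclusion, so we may restrict them to the subsets $A\subset\Omega$.

Let $\mathcal U$ be the matrix obtained from $U(T)$, with its overall phase removed. Its diagonal entries are the $\lambda_A$. The nilpotent part of $\mathcal U$ at eigenvalue 1 is $\mathcal A|\Omega\rangle\langle\emptyset|$. Expanding the resolvent gives

$$
\mathcal A=\sum_{\emptyset=A_0\subsetneq\dots\subsetneq A_j=\Omega}
\frac{\mathcal U_{A_jA_{j-1}}\cdots\,\mathcal U_{A_1A_0}}{\prod_{0<i<j}(1-\lambda_{A_i})}. \tag{S6}
$$

Triangular matrices with unit diagonal fix $|\Omega\rangle$ and $\langle\emptyset|$, so conjugation by them leaves $\mathcal A$ unchanged. We may therefore also compute $\mathcal A$ in the normal form. There the initial segments form a separate block, with eigenvalues $1,\zeta,\dots,\zeta^{\ell-1},1$. The $\ell$-th power of this block is $1+\ell\mathcal A|\Omega\rangle\langle\emptyset|$. Comparison with $e^{-i\Phi}$ gives $\Gamma=i\ell\mathcal Ag^\ell+O(g^{\ell+1})$.

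*Dependence on $h$.* Conjugate by $h^{N_1}$, which replaces $\mathcal A$ by $f=h^\ell\mathcal A$. With $\eta=1/h$, the two pulse Hamiltonians become $h$ times

$$
\pm2N_1+\eta\,(2h_0N_1+4JN_2-4\kappa N_3)-\Sigma.
$$

Let $P_\pm(\eta)$ be their eigenvector matrices, normalised to have unit diagonal. An entry of $P_\pm$ or $P_\pm^{-1}$ with $j$ flips is a sum over the $j!$ orders of the flips. Each summand is the inverse of a product of energy differences, across $i=1,\dots,j$ flips. For $|\eta|\le1/(10G)$ the $i$-th difference has modulus at least $i$. All entries are therefore holomorphic and bounded by 1.

The rescaled Floquet matrix is $P_-\Lambda_-P_-^{-1}P_+\Lambda_+P_+^{-1}$, with diagonal matrices

$$
\Lambda_+=p^{k_1}e^{-2\pi ir(k_2\nu_2+k_3\nu_3)},\qquad
\Lambda_-=(\zeta/p)^{k_1}e^{-2\pi i(1-r)(k_2\nu_2+k_3\nu_3)}.
$$

Treating $p$ and $\eta$ as independent in (S6) defines $f(\eta;p)$. Entries with $j$ flips are bounded by $4^j$, and (S6) has at most $\ell^\ell$ summands. This gives the bound on $f$. The statements about analyticity and poles also follow from (S6).

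*The solvable limit.* At $\eta=0$ we have $P_\pm=e^{\pm\Sigma/2}$, so the Floquet matrix is conjugate to $e^{-\Sigma}\Lambda_-e^{\Sigma}\Lambda_+$. As $\mathrm{Im}\,\nu_2\to-\infty$, both $\Lambda_\pm$ vanish except on the initial segments. Restricted to these, $e^{\pm\Sigma}=(1\mp\mathsf s)^{-1}$. The block becomes

$$
(1+\mathsf s)^{-1}(1-\zeta p^{-1}\mathsf s)^{-1}\zeta^x.
$$

Now use $\zeta^x\mathsf s=\zeta\,\mathsf s\,\zeta^x$ and $\prod_{j=0}^{\ell-1}(1-\zeta^jz)=1-z^\ell$. The $\ell$-th power of the block is

$$
\big(1-(-\mathsf s)^\ell\big)^{-1}\big(1-p^{-\ell}\mathsf s^\ell\big)^{-1}.
$$

Its coefficient of $\mathsf s^\ell$ gives (S5). ∎

Higher orders in $g$ can cancel the leading term only on a small set of $g$. Indeed, $\ln(1/|\Gamma|)$ is nonnegative and superharmonic. By Jensen's formula, its mean on the circle $|g|=G/2$ is at most $\ell\ln h-\ln|f(1/h;p)|$. At some point of this circle with $\mathrm{Im}\,g\ge G/4$, its value is at most three times that bound. Seen from this point, the harmonic measure of the upper half-disc of radius $G$ has density at least $c$ on $[-G/2,G/2]$. Hence

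$$
\int_{-G/2}^{G/2}\ln\frac1{|\Gamma(g)|}\,dg\le C\big(\ell\ln h-\ln|f(1/h;p)|\big). \tag{S7}
$$

### S6. Proof of Theorem 3

Write $k'=(k_2,k_3)$ and $\nu'=(\nu_2,\nu_3)$. Almost every $\nu'$ has the following two properties.

First, $\|k'\cdot\nu'\|_{\mathbb Z}\ge\gamma'|k'|^{-3}$ for some $\gamma'>0$ and all $k'\ne0$. For $\nu_1^*\in a/\ell+\mathbb Z$, this implies

$$
\|k\cdot\nu^*\|_{\mathbb Z}\ge\ell^{-1}\|\ell k'\cdot\nu'\|_{\mathbb Z}\ge\gamma'\ell^{-4}|k|^{-3}\qquad(k'\ne0).
$$

Also $\|\nu_1^*\|_{\mathbb Z}\ge1/\ell$. For each fixed $a/\ell$, Lemma 2 therefore applies with $R$ of order $h^{1/2}$.

Second, $f(0;-1)\ne0$ for every $a/\ell$. By (S5), this function of $\nu_2$ does not vanish identically. Only countably many $\nu_2$ are excluded for each $\nu_3$.

Fix such a $\nu'$ and a fraction $a/\ell$. Consider base points with $h\to\infty$ and $|f(0;p)|$ bounded below. Then $|f(1/h;p)|$ is also bounded below for large $h$. By (S7) and Markov's inequality,

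$$
\mathrm{meas}\{g\in[-G/2,G/2]:|\Gamma(g)|<e^{-R}\}\le C\frac{\ln h}{R}\le Ch^{-1/3}. \tag{S8}
$$

Lemma 3 applies outside this set. Since $G$ is arbitrary, it suffices to consider $|g|\le G/2$.

*(a)* Take base points with $h_0=a\omega/2\ell$, $p=-1$ and $h\to\infty$. By (S8), almost every $g$ avoids infinitely many of the exceptional sets, for every $a/\ell$. The corresponding tuned fields converge to $a\omega/2\ell$, and each has a neighbourhood on which reversal occurs.

For every integer $M$, the fields $h_0$ that give reversal at some $h>M$ therefore contain an open dense set. By Baire's theorem, the intersection of these sets is a dense $G_\delta$.

*(b)* At fixed $h_0$, the base amplitudes $h_j$ form an arithmetic progression with spacing $\omega/(2|2r-1|)$. Successive values of $p$ differ by the factor $e^{-2\pi ir/|2r-1|}$. They are equidistributed on the circle, since $r$ is irrational.

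The nonzero Laurent polynomial $f(0;p)$ has finitely many zeros. After discarding a set of indices of arbitrarily small density, we may therefore apply (S8). Since $\sum_jj^{-4/3}<\infty$, for almost every $g$ the remaining exceptional indices satisfy $\sum1/j<\infty$. In particular, they have density zero.

Thus, for a set of indices of density one, a reversing amplitude lies within $O(1/j)$ of $h_j$. Apply this to $a=1,\dots,\ell-1$ with $\ell$ prime. The union of these progressions has gaps at most $\omega/(\ell|2r-1|)$, which is less than $s/2$ for large $\ell$. ∎

### S7. Proof of Theorem 4

We let $\ell$ grow as $h^\beta$. The renormalisation of the tilt then bridges the gap between a Diophantine $\nu_1$ and the rational $a/\ell$. All constants in this section are independent of $\ell$.

**Step 1: the tilt shifts at order $h^{-2}$.** The dressed down and up polarised states are Floquet eigenstates up to $O(g^{R/4})$, and their eigenphases differ by $2\pi\rho L$. At second order in $g$, only single flips contribute. To this order, each eigenphase is $L$ times that of a two-level system.

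The splittings of this system during the two pulses are $\omega\lambda\pm2h$. Here $\lambda$ equals $\lambda_\uparrow=\nu_2+\nu_3+\nu_1$ or $\lambda_\downarrow=\nu_2+\nu_3-\nu_1$. Its Floquet angle $\Theta$ obeys

$$
\cos\frac\Theta2=\cos(A_++A_-)+(1-\cos\vartheta)\sin A_+\sin A_-,
$$

where $A_\pm=\pm\frac T4\sqrt{(\omega\lambda\pm2h)^2+4g^2}$, and $\vartheta\simeq2g/h$ is the angle between the two rotation axes. Expanding the eigenphase $\pi\lambda-\Theta/2$ shows that its $g^2$ coefficient is $h^{-2}[\mathcal E(\lambda)+o(1)]$, with

$$
\mathcal E(\lambda)=\frac{\pi\lambda}2+\frac{\cos hT-\cos\pi\lambda}{\sin\pi\lambda}.
$$

In $\mathcal E(\lambda_\downarrow)-\mathcal E(\lambda_\uparrow)$, the coefficient of $\cos hT$ does not vanish identically. We can therefore shrink $\mathcal O$ to a box in $(\nu_1,\nu',g)$, and fix an arc of phases $e^{ihT}$, on which this difference is bounded and bounded away from zero. We take $G$ large enough that $|g|\le G/2$ on the box.

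**Step 2: choice of the resonance.** Choose a badly approximable number in the interior of the $\nu_1$ interval, and let $a/\ell$ run through its convergents. Then

$$
\|ja/\ell\|_{\mathbb Z}\ge\max(c/j,\,1/\ell)\qquad(j\ge1,\ \ell\nmid j). \tag{S9}
$$

The bound $c/j$ follows from bad approximability for $j\le c\ell$, and from the bound $1/\ell$ for larger $j$.

Choose $p$ with $(-p)^\ell=1$ such that the corresponding $e^{ihT}$ lies in the fixed arc. This is possible for large $\ell$. We will take $h\in[h_\ell,2h_\ell]$, where $h_\ell=\ell^{(\tau+1)/2}$.

**Step 3: choice of $J$ and $\kappa$.** Fix $\tau_0\in(3,\tau)$ and put $\nu^*=(a/\ell,\nu')$. We impose three conditions on $\nu'$. For large $\ell$, each holds on at least three quarters of its box, so they can be met together.

(A) *For all $k$ with $k'\ne0$, we have $\|k\cdot\nu^*\|_{\mathbb Z}\ge\gamma_0|k|^{-\tau_0}$.*

The excluded measure is at most $C\gamma_0\sum_k|k|^{-\tau_0}$, which is small for small $\gamma_0$. By (A) and (S9), Lemma 2 applies with $R$ of order $h^{2/(\tau_0+1)}$. In particular, $R\gg\ell\ln h$. The tuned value of $\nu_1$ lies in a window $\mathcal W=\{|\nu_1-a/\ell|\le C_1\ell^{-\tau-1}\}$.

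(B) *For all but a fraction $o(1)$ of $\nu_1\in\mathcal W$, we have $\|k\cdot\nu\|_{\mathbb Z}\ge|k|^{-\tau}$ whenever $k'\ne0$ and $|k|>\ell$.*

For each $\nu_1$, the violating $\nu'$ have measure at most $C\ell^{3-\tau}$. Fubini's theorem and Markov's inequality give the claim.

(C) *We have $|f(0;p)|\ge e^{-C\ell\ln\ell}$.*

For even pulses, $f(0;p)$ is rational in $u=e^{-i\pi\nu_2}$ and has no poles in $|u|<1$. By (S5), its modulus at $u=0$ is $2/\ell$. By Jensen's formula, the mean of $\ln|f|$ on $|u|=1$ is at least $\ln(2/\ell)$.

There are $O(\ell^3)$ distinct denominators in (S6). For $s<1/\ell$, the set where $\delta<s$ thus has measure at most $C\ell^3s$, so the mean of $\ln(1/\delta)$ is at most $C\ln\ell$. By Lemma 4, the positive part of $\ln|f|$ has mean at most $C\ell\ln\ell$. The same then holds for its negative part, and Markov's inequality gives (C).

**Step 4: choice of $h$.** By (A), (C) and Lemma 4, there is a constant $C_2$ such that $|f(0;p)|\ge e^{-C_2\ell\ln\ell}$, while $|f|\le e^{C_2\ell\ln\ell}$ on the whole $\eta$ disc.

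The amplitudes with the chosen $p$ are spaced by $\omega$. Take $M=\lceil2C_2\ell\rceil$ consecutive ones in $[h_\ell,2h_\ell]$, and interpolate $f$ by a polynomial at their inverses. By Cauchy's remainder formula, the interpolation error at $\eta=0$ is at most $e^{C_2\ell\ln\ell}(C/h_\ell)^M$. Since $h_\ell\ge\ell^2$, this is less than $|f(0;p)|/2$.

Each Lagrange weight at $\eta=0$ is at most $(Ch_\ell)^M$ in modulus. One of these amplitudes therefore satisfies

$$
|f(1/h;p)|\ge e^{-C\ell\ln h}. \tag{S10}
$$

We use it for the base point.

**Step 5: the Diophantine condition.** Fix $c_1>0$. Consider $\nu_1\in\mathcal W$ with $|\nu_1-a/\ell|\ge c_1\ell^{-\tau-1}$. We claim that, outside a set of measure $o(|\mathcal W|)$, these values give $\nu\in\mathrm{DC}(\gamma,\tau)$ with $\gamma$ independent of $\ell$. There are four cases.

- If $k'\ne0$ and $|k|\le\ell$, condition (A) gives $\|k\cdot\nu\|_{\mathbb Z}\ge\gamma_0|k|^{-\tau_0}-C_1\ell^{-\tau}\ge\frac12\gamma_0|k|^{-\tau}$.
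- If $k'\ne0$ and $|k|>\ell$, condition (B) applies.
- If $k=\pm(j,0,0)$ with $1\le j\le\ell^\tau/2C_1$, then $j|\nu_1-a/\ell|\le1/2\ell$. For $\ell\nmid j$, Eq. (S9) gives $\|j\nu_1\|_{\mathbb Z}\ge c/2j$. For $\ell\mid j$, we have $\|j\nu_1\|_{\mathbb Z}\ge c_1\ell^{-\tau}\ge c_1j^{-\tau}$.
- For larger $j$, the inequality $\|j\nu_1\|_{\mathbb Z}<j^{-\tau}$ holds on a subset of $\mathcal W$ of measure at most $2j^{-\tau-1}(2+j|\mathcal W|)$. The total fraction is at most $C(\ell^{\tau+1-\tau^2}+\ell^{\tau-\tau^2})=o(1)$.

**Step 6: choice of $g$.** Let $\nu_1(g)$ be the tuned value, and put $d(g)=h^2[\nu_1(g)-a/\ell]$. These functions are holomorphic and uniformly bounded on $|g|<G$. By Step 1, their $g^2$ coefficients are bounded away from zero.

By Montel's theorem, a subsequence converges to a nonconstant function. Along it, $|d|\ge c$ and $|d'|\ge c$ on a fixed subinterval of the $g$ interval of the box. By Step 5, all but a fraction $o(1)$ of this subinterval gives $\nu\in\mathrm{DC}(\gamma,\tau)$. By (S7), (S10) and Markov's inequality, at least half of it gives

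$$
|\Gamma(g)|\ge e^{-C\ell\ln h}\ge e^{-R}.
$$

Choose $g$ with both properties. The tuned couplings lie in $\mathcal O$ for large $\ell$. By Lemma 3, the drive reverses the magnetisation by time

$$
\ell T\,\big\lceil(h/|\Gamma|)^6\big\rceil\le e^{C\ell\ln h}\le\exp\big(C\,h^{2/(\tau+1)}\ln h\big).\qquad ∎
$$
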